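\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Marked length spectrum rigidity]{A short proof of marked length spectrum rigidity for Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{marked length spectrum, Gromov hyperbolic space, rough isometry}

\begin{abstract}
Hao showed that comparable, geometrically dense actions on roughly geodesically complete hyperbolic spaces are determined, up to rough isometry, by their marked length spectra. We derive this directly from the four-point inequality, treating general type and quasi-parabolic actions at once. We also show that asymptotic equality of the spectra on primitive classes suffices, with no properness assumption.
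\end{abstract}
\maketitle

\section{Introduction}

The lengths of the closed geodesics of a closed negatively curved manifold, indexed by free homotopy classes, form its \emph{marked length spectrum}. Conjecturally it determines the metric \cite{BK}. This is known for surfaces \cite{Otal,Croke} and when one of the metrics is locally symmetric \cite{Ham}.

The question has a coarse version. For a group $\Gamma$ acting isometrically on a metric space $(X,d)$, the marked length spectrum is the function
\[
\ell_d(g)=\lim_{n\to\infty}\frac{d(o,g^no)}{n},\qquad g\in\Gamma,
\]
where $o\in X$ is any point. One asks whether $\ell_d$ determines $X$ up to a bounded additive error.

Suppose that $X$ is Gromov hyperbolic, and let $\Lambda_X\subset\partial X$ be the limit set of $\Gamma$. We call the action \emph{non-elementary} if $\Lambda_X$ has at least three points. This includes both actions of \emph{general type}, which have no finite orbit in $\partial X$, and \emph{quasi-parabolic} actions, which fix a point of $\partial X$. The action is \emph{geometrically dense} if $\Lambda_X=\partial X$. Actions on $X$ and $Y$ are \emph{comparable} if there is an equivariant homeomorphism $f:\Lambda_X\to\Lambda_Y$.

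\subsection{Marked length spectrum rigidity}
Coarse rigidity was proved for hyperbolic groups by Furman \cite{Fur}, and for relatively hyperbolic groups by Fujiwara \cite{Fuj} (in the toral case) and Nguyen and Wang \cite{NW}. Hao \cite{Hao} treated actions that need be neither proper nor cobounded, on spaces of the following kind.

\begin{definition}\label{def}
A \emph{$K$-rough geodesic} is a map $\tau$ from an interval to $X$ such that $\bigl|d(\tau(s),\tau(t))-|s-t|\bigr|\le K$ for all $s,t$. The space $X$ is \emph{roughly geodesically complete} if there is $K$ such that, for all $p,q\in X$, some $K$-rough geodesic ray starts at $p$ and passes through $q$.
\end{definition}

The definition in \cite{Hao} also contains a visibility condition, which we will not need. Our main purpose is to give a short proof of the main result of that paper, \cite[Theorem 5]{Hao}.

\begin{mthm}\label{A}
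Let $\Gamma$ have comparable, non-elementary, geometrically dense actions on roughly geodesically complete hyperbolic spaces $(X,d)$ and $(Y,d')$. If $\ell_d=\ell_{d'}$, then there are a map $\phi:X\to Y$ and a constant $C$ such that $\phi(X)$ is $C$-dense in $Y$ and
\[
|d'(\phi(x_1),\phi(x_2))-d(x_1,x_2)|\le C,\qquad d'(\phi(gx),g\phi(x))\le C
\]
for all $x,x_1,x_2\in X$ and $g\in\Gamma$. If $\Gamma$ acts freely on $X$, then $\phi$ can be chosen exactly equivariant.
\end{mthm}

\begin{remark}
The word ``equivariant'' in \cite{Hao} has to be read in this coarse sense. Let $T$ be the Cayley tree of $F_2$, and let $\Gamma=F_2\times\Z/2$ act on $X=T$ and on $Y=T\times\Z/2$ with the sum metric. All the hypotheses hold. However, the involution fixes every point of $X$ and no point of $Y$, so no map $X\to Y$ is exactly equivariant.
\end{remark}

\subsection{The asymptotic marked length spectrum}
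An element of $\Gamma$ is \emph{primitive} if it is not of the form $r^m$ with $m\ge2$.

\begin{mthm}\label{B}
Let $\Gamma$ have comparable non-elementary actions on hyperbolic spaces $(X,d)$ and $(Y,d')$. If $\ell_d(g)/\ell_{d'}(g)\to1$ as $\ell_d(g)\to\infty$ through primitive elements $g$, then $\ell_d=\ell_{d'}$.
\end{mthm}

The limit presupposes that there are primitive elements of arbitrarily large length. Otherwise the hypothesis says nothing: for instance, $\operatorname{PSL}_2(\mathbb R)$ has no primitive elements, and it acts on $\mathbb H^2$ with every rescaling of the metric. In \cite[Theorem 3]{Hao}, primitive test elements are produced when the action is proper or $\Gamma$ is a torsion-free hyperbolic group. We need neither assumption. Together, the two theorems give the statement in the abstract of \cite{Hao}.

\begin{corollary}
Theorem~\ref{A} remains true if the equality $\ell_d=\ell_{d'}$ is replaced by the asymptotic hypothesis of Theorem~\ref{B}.
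\end{corollary}

\subsection{Strategy and earlier proofs}
Hao compares Busemann cocycles, in three separate cases, and deduces that the cross-ratios on the two boundaries roughly agree. A barycenter construction then identifies each space with a space of metrics.

The closest other work is by Wan, Xu and Yang \cite{WXY}. They show that $\ell_d$ determines the metric on an \emph{orbit} whenever there are two independent contracting elements, and they do not need comparability. Their method is to multiply each $g$ by one of finitely many elements so that displacement and translation length nearly agree. This device goes back to Abels, Margulis and Soifer \cite{AMS}; see also \cite{CR}. They extend the rough isometry to the whole space for cusp-uniform actions, and point out another route through the boundary extension theorem \cite[Theorem 7.1.2]{BS}.

That method alone cannot reach quasi-parabolic actions. The group generated by $z\mapsto z+1$ and $z\mapsto 2z$ has the same marked length spectrum on $\mathbb H^2$ as on its Bass--Serre tree with edges of length $\log2$.

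Our proof of Theorem~\ref{A} has two steps. To compare the orbits, we fix a single loxodromic element $a$ and apply the device above only to the shortest elements of the cosets $\langle a\rangle g$. For these it works whatever the type of the action. To pass from the orbits to the spaces, we match $x\in X$ with $y\in Y$ when they have nearly the same distances to all orbit points. Describing points by their distance functions is an idea from the theory of injective hulls \cite{Lang}, but here a single inequality (Lemma~\ref{max}) does the work. No cocycles, cross-ratios, barycenters or extension theorems are used.

\medskip

Section~\ref{s2} contains the background and three lemmas. The orbits are compared in Section~\ref{s3}, and Theorem~\ref{A} is proved in Section~\ref{s4}. Section~\ref{s5}, which is independent of Sections~\ref{s3} and~\ref{s4}, proves Theorem~\ref{B}.

\section{Gromov hyperbolic spaces}\label{s2}

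\subsection{Gromov product and boundary}
Fix base points $o\in X$ and $o'\in Y$. We write $|g|=d(o,go)$, $|g|'=d'(o',go')$, $\ell=\ell_d$ and $\ell'=\ell_{d'}$. Recall that $\ell(g)\le|g|$ and $\ell(g^k)=|k|\ell(g)$. A term $O(1)$ is bounded in terms of the actions and of the choices fixed beforehand.

The Gromov product is $\gp xy_w=\frac12(d(x,w)+d(y,w)-d(x,y))$. When the subscript is omitted, it is $o$ in $X$ and $o'$ in $Y$. We choose $\delta$ so that in both spaces
\begin{equation}\label{hyp}
\gp xy_w\ge\min\{\gp xz_w,\gp zy_w\}-\delta .
\end{equation}
Expanding the definition and using the triangle inequality gives
\begin{gather}
\gp{gx}{go}=|g|-\gp{x}{g^{-1}o},\label{id}\\
\gp xz\ge\gp xy-\gp xy_z,\qquad \gp xy\ge d(o,y)-d(x,y).\label{tri}
\end{gather}

We use the following standard facts \cite{Gro,DSU}, which require neither properness nor geodesics.
\begin{enumerate}
\item The Gromov product extends to $X\cup\partial X$, and can be computed along any approximating sequences with an error depending only on $\delta$. So \eqref{hyp}, \eqref{id} and the first inequality in \eqref{tri} hold for boundary points, up to such an error. Distinct boundary points have finite product.
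\item If $x_n\to\xi\in\partial X$, then $y_n\to\xi$ if and only if $\gp{x_n}{y_n}\to\infty$. If two sequences in $X$ converge to distinct boundary points, then $\sup_{m,n}\gp{x_m}{y_n}<\infty$.
\item If $a$ is \emph{loxodromic}, meaning that $\ell(a)>0$, then $a^no$ and $a^{-n}o$ converge to distinct points $a^+,a^-\in\partial X$. Every non-elementary action has a loxodromic element.
\end{enumerate}

\subsection{Some lemmas}
The first lemma says that if $x$ lies roughly between $p$ and $q$, then distances from $x$ are determined by distances from $p$ and $q$.

\begin{lemma}\label{max}
For $x,p,q,z\in X$, put $M=\max\{d(p,z)-d(p,x),\ d(q,z)-d(q,x)\}$. Then
\[
M\le d(x,z)\le M+2\gp pq_x+2\delta .
\]
\end{lemma}

\begin{proof}
The left inequality is the triangle inequality. Written out in distances, \eqref{hyp} is the four-point inequality
\[
d(x,z)+d(p,q)\le\max\{d(p,z)+d(q,x),\ d(q,z)+d(p,x)\}+2\delta .
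\]
Subtract $d(p,x)+d(q,x)$ from both sides.
\end{proof}

The second lemma and its proof are classical; see \cite{OR}.

\begin{lemma}\label{length}
Every $g\in\Gamma$ satisfies $|g|\le\ell(g)+2\gp{go}{g^{-1}o}+2\delta$.
\end{lemma}

\begin{proof}
Put $t=|g|-2\gp{go}{g^{-1}o}-2\delta$. We may assume that $t>0$. Lemma~\ref{max} with $(x,p,q,z)=(o,go,g^{-1}o,g^no)$ gives $|g^n|+t\le\max\{|g^{n-1}|,|g^{n+1}|\}$. Since $|g|\ge t$, induction shows that $|g^{n+1}|\ge|g^n|+t$ for all $n\ge0$. Hence $\ell(g)\ge t$.
\end{proof}

Applied to the powers of a fixed loxodromic element $a$, this gives
\begin{equation}\label{axis}
|a^k|=|k|\ell(a)+O(1),\qquad k\in\Z.
\end{equation}

The third lemma is our way of using comparability. For convergence actions on compact spaces it is well known; see \cite{MO}.

\begin{lemma}\label{transfer}
Let the actions on $X$ and $Y$ be non-elementary and comparable via $f$. If $g_no\to\omega\in\partial X$, then $g_no'\to f(\omega)$.
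\end{lemma}

\begin{proof}
Fix three points of $\Lambda_X$ with distinct images under $f$. By \eqref{hyp}, each point of $X$ has uniformly bounded Gromov product with at least two of them. Splitting $(g_n)$ into at most three subsequences, we may therefore assume that $\gp{\xi}{g_n^{-1}o}$ and $\gp{\eta}{g_n^{-1}o}$ are bounded for two of these points, $\xi$ and $\eta$.

By \eqref{id}, $\gp{g_n\xi}{g_no}\to\infty$, so $g_n\xi\to\omega$. Likewise $g_n\eta\to\omega$. Hence $g_nf(\xi)$ and $g_nf(\eta)$ both tend to $f(\omega)$. By \eqref{tri} with $z=g_no'$,
\[
\gp{g_nf(\xi)}{g_no'}\ge\gp{g_nf(\xi)}{g_nf(\eta)}-\gp{f(\xi)}{f(\eta)}-O(1)\to\infty .
\]
Thus $g_no'\to f(\omega)$.
\end{proof}

\section{Main idea: shortest elements of cosets}\label{s3}

\begin{proposition}\label{orbit}
Let $\Gamma$ have comparable non-elementary actions on hyperbolic spaces $X$ and $Y$. If $\ell=\ell'$, then $|g|=|g|'+O(1)$ for all $g\in\Gamma$.
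\end{proposition}

\begin{proof}
By symmetry it suffices to show that $|g|\le|g|'+O(1)$. Fix an element $a$ with $\ell(a)=\ell'(a)>0$, and let
\[
P=\{p\in\Gamma:\ |p|'\le|a^jp|'\text{ for all }j\in\Z\}.
\]
Since $|a^jg|'\to\infty$ as $|j|\to\infty$, every $g\in\Gamma$ has the form $a^kp$ with $p\in P$.

\smallskip
\noindent\textbf{Step 1.} \emph{There is $R$ such that $\gp{po'}{a^jo'}\le R$ and $\gp{po}{a^jo}\le R$ for all $p\in P$ and $j\in\Z$.}

The definition of $P$ says that $\gp{po'}{a^jo'}\le\frac12|a^j|'$ for all $j$. By \eqref{id}, we have $\gp{a^jo'}{a^io'}=|a^i|'-O(1)$ uniformly for $j\ge i\ge0$. Fix $i$ so large that this exceeds $\frac12|a^i|'+\delta$ for all $j\ge i$. As $\gp{po'}{a^io'}\le\frac12|a^i|'$, inequality \eqref{hyp} gives $\gp{po'}{a^jo'}\le\frac12|a^i|'+\delta$ for all $j\ge i$. The same argument applies to $a^{-1}$, and only finitely many $j$ remain. This proves the bound in $Y$.

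Suppose that $\gp{p_no}{a^{j_n}o}\to\infty$ with $p_n\in P$. Then $|j_n|\to\infty$, so along a subsequence $a^{j_n}o$ and $p_no$ converge to the same point, $a^+$ or $a^-$. By Lemma~\ref{transfer}, $\gp{p_no'}{a^{j_n}o'}\to\infty$ along this subsequence. This contradicts the bound in $Y$.

\smallskip
\noindent\textbf{Step 2.} \emph{We have $|p|\le|p|'+O(1)$ for $p\in P$.}

Fix $m$ with $|a^m|>2R+\delta$. By \eqref{id} and Step 1,
\[
\gp{a^mpo}{a^mo}>R+\delta,\qquad\text{while}\qquad\gp{po}{a^mo}\le R .
\]
So $\gp{po}{a^mpo}\le R+\delta$ by \eqref{hyp}. By \eqref{hyp} again, one of the two elements $h=p$ and $h=a^mp$ satisfies $\gp{ho}{p^{-1}o}\le R+2\delta$. In either case $d(h^{-1}o,p^{-1}o)\le|a^m|$, so $\gp{ho}{h^{-1}o}=O(1)$. Lemma~\ref{length} now gives
\[
|p|\le|h|+O(1)\le\ell(h)+O(1)=\ell'(h)+O(1)\le|h|'+O(1)\le|p|'+O(1).
\]

\smallskip
\noindent\textbf{Step 3.} Write $g=a^kp$ with $p\in P$. By \eqref{axis} and Step 2,
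\[
|g|\le|a^k|+|p|\le|a^k|'+|p|'+O(1)=|g|'+2\gp{po'}{a^{-k}o'}+O(1).
\]
The last product is at most $R$ by Step 1.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{s4}

Let $K$ be a constant as in Definition~\ref{def} for both spaces. If $p,x,q$ lie in this order on a $K$-rough geodesic, then $\gp pq_x\le\frac32K$.

\smallskip
\noindent\textbf{Step 1.} \emph{For every $x\in X$ there is $g\in\Gamma$ with $\gp{o}{go}_x\le\frac32K+\delta$. The same holds in $Y$.}

Let $\tau$ be a $K$-rough geodesic ray from $o$ through $x$. It converges to a point $\xi\in\partial X=\Lambda_X$, so we can choose $g_n$ with $g_no\to\xi$. Then $\gp{\tau(n)}{g_no}_x\to\infty$, whereas $\gp{o}{\tau(n)}_x\le\frac32K$ for large $n$. By \eqref{hyp}, we may take $g=g_n$ with $n$ large.

\smallskip
For $D>0$, say that $x\in X$ and $y\in Y$ \emph{match} if
\[
|d(x,ho)-d'(y,ho')|\le D\qquad\text{for all }h\in\Gamma .
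\]
This relation is $\Gamma$-invariant.

\smallskip
\noindent\textbf{Step 2.} \emph{If $D$ is large enough, every point of either space has a match.}

By symmetry, consider $x\in X$, and take $g$ as in Step 1. Let $\sigma:[0,T]\to Y$ be a $K$-rough geodesic from $o'$ to $go'$. By Proposition~\ref{orbit},
\[
T=|g|+O(1)=d(o,x)+d(go,x)+O(1).
\]
So the point $y=\sigma(\min\{d(o,x),T\})$ satisfies
\[
d'(o',y)=d(o,x)+O(1),\qquad d'(go',y)=d(go,x)+O(1),\qquad \gp{o'}{go'}_y\le\tfrac32K .
\]
For every $h\in\Gamma$, Lemma~\ref{max} gives
\begin{align*}
d(x,ho)&=\max\{|h|-d(o,x),\ |g^{-1}h|-d(go,x)\}+O(1),\\
d'(y,ho')&=\max\{|h|'-d'(o',y),\ |g^{-1}h|'-d'(go',y)\}+O(1).
\end{align*}
By Proposition~\ref{orbit}, the right-hand sides differ by $O(1)$, uniformly in $x$ and $h$. We fix $D$ accordingly.

\smallskip
\noindent\textbf{Step 3.} \emph{If $x_1$ matches $y_1$ and $x_2$ matches $y_2$, then $|d(x_1,x_2)-d'(y_1,y_2)|\le C$, where $C=2D+3K+4\delta$.}

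Take $g$ as in Step 1 for $x_1$. By Lemma~\ref{max}, for $h=1$ or $h=g$ we have
\begin{align*}
d(x_1,x_2)&\le d(ho,x_2)-d(ho,x_1)+3K+4\delta\\
&\le d'(ho',y_2)-d'(ho',y_1)+C\le d'(y_1,y_2)+C .
\end{align*}
The reverse inequality follows by symmetry.

\smallskip
Now let $\phi(x)$ be any match of $x$. Step 3 is the first inequality of Theorem~\ref{A}. It also shows that any two matches of the same point are within $C$ of each other. Since every $y\in Y$ matches some $x$, the image of $\phi$ is $C$-dense. Since $g\phi(x)$ and $\phi(gx)$ both match $gx$, the second inequality holds. If the action on $X$ is free, choose $\phi$ on one point of each orbit and extend it equivariantly. \qed

\section{Proof of Theorem~\ref{B}}\label{s5}

For $g$ loxodromic on $X$, put $\lambda(g)=\ell'(g)/\ell(g)$. This ratio is unchanged on passing to powers or roots of $g$. We will show that $\lambda$ is constant. If it were not, some product $a^nb^n$ would have a very short root. A power of this root would then cut the word inside $a^n$ in one space and inside $b^n$ in the other.

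Suppose that $\lambda(a)<\lambda(b)$. Replacing $b$ by $b^{-1}$ if necessary, we have
\begin{equation}\label{pos}
f(a^+)\ne f(b^-),\qquad f(a^-)\ne f(b^+).
\end{equation}
Put $S=\ell(a)+\ell(b)$ and $S'=\ell'(a)+\ell'(b)$. Replacing $a$ by $a^2$ if necessary, we have $S\ne S'$, since otherwise $\lambda(a)=\lambda(b)=1$. As $\lambda(a)<\lambda(b)$, we can choose $t$ with $\ell'(a)/S'<t<\ell(a)/S$. Then $0<t<1$ and
\begin{equation}\label{t}
tS<\ell(a),\qquad(1-t)S'<\ell'(b).
\end{equation}
Lemmas~\ref{length} and~\ref{transfer}, together with \eqref{pos}, show the following:
\begin{equation}\label{straight}
\text{if }h_no\to a^+\text{ and }h_n^{-1}o\to b^-,\text{ then }|h_n|-\ell(h_n)\text{ and }|h_n|'-\ell'(h_n)\text{ are bounded.}
\end{equation}

\smallskip
\noindent\textbf{Step 1: short roots.} Let $g_n=a^nb^n$. By \eqref{pos} and Lemma~\ref{transfer}, the products $\gp{a^{-n}o}{b^no}$ and $\gp{a^{-n}o'}{b^no'}$ are bounded. Hence $|g_n|=Sn+o(n)$ and $|g_n|'=S'n+o(n)$. Moreover $g_no\to a^+$ and $g_n^{-1}o\to b^-$, by \eqref{id}. So \eqref{straight} gives
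\[
\ell(g_n)=Sn+o(n),\qquad \ell'(g_n)=S'n+o(n),\qquad \lambda(g_n)\to S'/S\ne1 .
\]
By hypothesis there is therefore $L>0$ such that, for large $n$, no primitive element of length $\ell>L$ has ratio $\lambda(g_n)$. Thus we can extract successive roots of $g_n$, each at least halving the length, until $g_n=r_n^{m_n}$ with $\ell(r_n)\le L$. In particular $m_n\to\infty$.

\smallskip
\noindent\textbf{Step 2: cutting $g_n$.} Put $j_n=\lfloor tm_n\rfloor$, $u_n=r_n^{j_n}$ and $v_n=r_n^{m_n-j_n}$, so that $g_n=u_nv_n$. For any loxodromic $h$ we have $|h^N|\ge|h^{N-1}|$ for infinitely many $N$, and for these $\gp{h^No}{ho}\ge\frac12|h|$. Hence $\gp{h^+}{ho}\ge\frac12|h|-O(1)$, uniformly in $h$.

The elements $u_n,v_n,g_n$ have the same attracting point and the same repelling point, and their lengths $\ell$ tend to infinity. By the last estimate and \eqref{hyp}, both $\gp{u_no}{g_no}$ and $\gp{u_n^{-1}o}{g_n^{-1}o}$ tend to infinity, and likewise for $v_n$. So \eqref{straight} applies to $u_n$ and $v_n$, and gives
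\[
|u_n|=tSn+o(n),\qquad |v_n|'=(1-t)S'n+o(n).
\]

\smallskip
\noindent\textbf{Step 3: the contradiction.} Let $w_n=a^{-n}u_n=b^nv_n^{-1}$. By \eqref{tri} and \eqref{t},
\[
\gp{w_no}{a^{-n}o}\ge|a^n|-|u_n|\to\infty,\qquad
\gp{w_no'}{b^no'}\ge|b^n|'-|v_n|'\to\infty .
\]
Thus $w_no\to a^-$ and $w_no'\to f(b^+)$. Lemma~\ref{transfer} gives $f(a^-)=f(b^+)$, contrary to \eqref{pos}.

\smallskip
So $\lambda$ is constant, and by hypothesis the constant is $1$. It remains to exclude an element $c$ with $\ell(c)=0<\ell'(c)$. For such an element, Lemma~\ref{transfer} applied to $f^{-1}$ shows that $c^no$ and $c^{-n}o$ converge to distinct boundary points. Lemma~\ref{length} then gives $\ell(c^n)>0$ for large $n$, a contradiction. \qed

\begin{remark}
For actions of general type, \cite[Theorem 1]{Hao} states Theorem~\ref{B} with $f$ only continuous and equivariant. This variant is not needed above, but the same proof covers it. All orbits in $\partial Y$ are infinite, so $f$ takes at least three values and Lemma~\ref{transfer} still holds. We can arrange \eqref{pos} by conjugating $b$, because a group is not a union of two cosets of subgroups of infinite index. Only the exclusion of $c$ has to be redone.

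Let $a$ be loxodromic on $X$, and let $c^+\in\partial Y$ be the attracting point of $c$. Since $|c^n|=o(n)$, there are positive integers $k_n=o(n)$ with $|a^{k_n}|-|c^n|\to\infty$. Put $h_n=c^na^{k_n}$. Then $|h_n|=o(n)$ and $|h_n|'=\ell'(c)n+o(n)$, and \eqref{tri} gives $h_n^{-1}o\to a^-$ and $h_no'\to c^+$. Choose $s_1,s_2\in\Gamma$ so that $s_1f(a^-)$, $s_2f(a^-)$ and $c^+$ are distinct.

As $s_1a^-\ne s_2a^-$, for each $n$ one of the two elements $g=h_ns_i^{-1}$ has $\gp{go}{g^{-1}o}=O(1)$. By Lemma~\ref{length} it is loxodromic on $X$ for large $n$, so $\ell'(g)=\ell(g)=o(n)$. On the other hand, $\gp{go'}{g^{-1}o'}=O(1)$ by Lemma~\ref{transfer} and the choice of $s_i$. Lemma~\ref{length} then gives $\ell'(g)=\ell'(c)n+o(n)$, a contradiction.
\end{remark}

\end{document}
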